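\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Rc}{\mathcal{R}}

\begin{document}
\title{The additive divisor problem for $d_3$ beyond the exponent $2/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The circle method evaluates $\sum_n d_3(n)d_3(m-n)$ with an error that is
$O(m^{2/3+\eps})$ in mean square, and the corresponding sum with three summands
with an error $O(m^{5/3+\eps})$. Both exponents come from the elementary bound
for the exponential sum of $d_3$ on the minor arcs. We lower both by $1/216$,
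and do the same for smoothed shifted correlations.

The obstacle is the range in which the three factors counted by $d_3$ have equal
size. We lengthen one of them, and so reduce the problem to a power saving for
the Gowers $U^3$ norm of a divisor function.
\end{abstract}

\maketitle

\section{Introduction}

Additive problems for divisor functions are classical, and they govern the
off-diagonal terms in moments of $L$-functions. Ingham \cite{In} found the
asymptotic behaviour of $\sum d(n)d(m-n)$, and Estermann \cite{Es} treated the
analogous sum with three summands. Spectral theory has since given very precise
information about the binary problem; see Motohashi \cite{Mo}.

Much less is known for $d_3$. Put
\[
\nu_s(m):=\sum_{n_1+\dots+n_s=m}d_3(n_1)\cdots d_3(n_s),
\]
so that $\nu_3(m)$ counts the solutions of $x_1x_2x_3+x_4x_5x_6+x_7x_8x_9=m$ in
positive integers. For $(a,q)=1$ let
\[
D(w,a/q):=\sum_{n\ge1}\frac{d_3(n)e(an/q)}{n^w},\qquad
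P_q(\log y):=\operatorname*{Res}_{w=1}D(w,a/q)y^{w-1}.
\]
The polynomial $P_q$ does not depend on $a$. The expected approximation to
$\nu_s(m)$ is
\[
\mathfrak{N}_s(m):=\sum_{q\ge1}c_q(m)
\int_{\substack{y_1+\dots+y_s=m\\ y_i>0}}\prod_{i=1}^sP_q(\log y_i)\,
dy_1\cdots dy_{s-1},
\]
where $c_q$ is the Ramanujan sum.

For the closely related sums $\sum_{n\le X}d_3(n)d_3(n+h)$, A.~I.~Vinogradov
proposed an error term of size $X^{2/3}$ (see \cite{NT} for the history), while
Conrey and Gonek \cite{CG} predict square-root cancellation. A small power saving
for almost all $h$ in a short range was obtained by Baier, Browning, Marasingha
and Zhao \cite{BBMZ}, and the range was shortened by Matom\"aki, Radziwi\l\l\ and
Tao \cite{MRT}. Blomer \cite{Bl} studied triple correlations in which two of the
three factors are the ordinary divisor function.

Our concern is the size of the error. On the minor arcs a smooth sum of
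$d_3(n)e(n\alpha)$ of length $X$ is $O(X^{2/3+\eps})$, as one sees by summing over
the longest of the three variables. This gives Vinogradov's exponent $2/3$ for
$\nu_2$ in mean square, and the exponent $5/3$ for $\nu_3$. We know of no earlier
improvement of either. The value $2/3$ is also a threshold in applications: the
sixth moment of Dirichlet $L$-functions modulo $q$ leads to $X^{1/3}$ correlations
of length $X=q^{3/2}$, whose total error must be compared with $X$. We show that
this threshold can be passed.

\begin{cor}\label{cor:main}
For every $\eps>0$ we have
\[
\nu_3(m)=\mathfrak{N}_3(m)+O\big(m^{\frac53-\frac1{216}+\eps}\big)
\]
and
\[
\Big(\frac1X\sum_{m\le X}|\nu_2(m)-\mathfrak{N}_2(m)|^2\Big)^{1/2}
\ll X^{\frac23-\frac1{216}+\eps}.
\]
\end{cor}

This is a special case of Theorem \ref{thm:main} in \S\ref{sec:weighted}, which
also covers smoothed sums of $d_3(n)d_3(n+h)$ and of $d_3(a)d_3(b)d_3(a+b)$.

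We do not improve the pointwise bound $X^{2/3+\eps}$. The critical part of the
exponential sum is essentially the one that measures the pair correlation of
$\alpha n^2$ modulo one \cite{RS,HB3}, where a Poisson limit corresponds to a
bound $o(X^{2/3})$. That limit was recently established for every irrational
$\alpha$ with irrationality exponent less than three \cite{PC}. Here we need to
save a power of $X$, and we do so in the fourth moment over the minor arcs. The
only deep input is Weil's bound for Kloosterman sums.

\subsection{Outline of the proof}
We ignore smooth weights and factors $X^\eps$. The hardest sum is
\[
F(\alpha)=\sum_{n\sim N}f(n)\sum_{j\sim J}e(nj\alpha),\qquad
N=X^{2/3},\quad J=X^{1/3},
\]
where $f(n)$ counts the divisors of $n$ near $\sqrt N$. The bound $|F|\ll N$ and
Parseval's identity give $\int|F|^4\ll XN^2=X^{7/3}$ on the minor arcs.

Let $G$ be the same sum with $j\sim LJ$. For a prime $\ell\sim L$, we recover
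$F(\alpha)$ by averaging $G$ over the points $(\alpha+b)/\ell$. After a further
average over $\ell$, this operation has norm $L^{-1/4}$ on functions of mean zero
in $L^4$. If $G$ has square-root size in $L^4$, it follows that
$\int|F|^4\ll X^2L$. At $L=N/J$ this is the old bound, so we take $L=N/(CJ)$ with
$C$ a small power of $X$.

For this length, Poisson summation writes $G(y)$ as $N/C$ times a sum of $f$ over
about $C$ integers $u_1v_1+u_2v_2$. The $u_i$ are small, and $(v_1,v_2)$ runs
through a box as $y$ varies. The fourth moment of $G$ is therefore a sum of
correlations of $f$ along four linear forms in two variables, and these are
controlled by the $U^3$ norm of $f$.

That norm involves the sums $\sum_n f(n+h)\overline{f(n)}e(n\theta)$ for all
$\theta$. A positivity argument shows that very small $\theta$ suffice. For those
we have an ordinary binary additive divisor problem, and its main term can be
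removed by subtracting a simpler function from $f$.

Several of these devices are known. Embedding a sum in a longer one by means of an
auxiliary prime was used for large sieve inequalities by Forti and Viola \cite{FV}
and Heath-Brown \cite{HB2}; here it plays the part of Burgess's amplification
\cite{Bu}. The control of linear patterns by $U^3$ is due to Gowers \cite{Go}.
Gowers uniformity of divisor functions was studied by Matthiesen \cite{Ma} and by
Matom\"aki, Shao, Tao and Ter\"av\"ainen \cite{MSTT}, and the function we subtract
is of the same kind as the approximants in \cite{MSTT}. The use of Weil's bound in
the binary problem is as in Heath-Brown \cite{HB1}.

\section{Weighted correlations}\label{sec:weighted}

Let $s\in\{2,3\}$. Fix signs $\sigma_1,\dots,\sigma_s\in\{\pm1\}$ and Schwartz
functions $V_1,\dots,V_s$ on $\mathbb R$. For $X\ge2$ and $m\in\Z$ define
\begin{align*}
\mathcal D_s(m)&:=\sum_{\substack{\sigma_1n_1+\dots+\sigma_sn_s=m\\ n_i\ge1}}
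\ \prod_{i=1}^sd_3(n_i)V_i\Big(\frac{n_i}X\Big),\\
\mathcal M_s(m)&:=\sum_{q\ge1}c_q(m)
\int_{\substack{\sigma_1y_1+\dots+\sigma_sy_s=m\\ y_i>0}}
\ \prod_{i=1}^sP_q(\log y_i)V_i\Big(\frac{y_i}X\Big)\,dy_1\cdots dy_{s-1}.
\end{align*}
By Proposition \ref{prop:major} below, the series converges absolutely unless
$s=2$ and $m=0$.

\begin{thm}\label{thm:main}
For every $\eps>0$,
\[
\sum_{0<|m|\le X}|\mathcal D_2(m)-\mathcal M_2(m)|^2
\ll X^{\frac73-\frac1{108}+\eps},
\]
and, uniformly for $m\in\Z$,
\[
\mathcal D_3(m)=\mathcal M_3(m)+O\big(X^{\frac53-\frac1{216}+\eps}\big).
\]
\end{thm}

\begin{rem}
The theorem falls well short of square-root cancellation, which would give
$X^{2+\eps}$ in the first estimate. It gives no asymptotic formula for an
individual $m$ in the binary problem. The saving is not the limit of the method.
\end{rem}

For Corollary \ref{cor:main}, take all signs positive and $V_i(y)=e^{-y}$ for
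$y\ge0$. Then $\mathcal D_s(m)=e^{-m/X}\nu_s(m)$ and
$\mathcal M_s(m)=e^{-m/X}\mathfrak N_s(m)$. When $s=3$, take $X=m$.

\section*{Notation and conventions}

We write $e(x)=e^{2\pi ix}$ and $\widehat W(\xi)=\int W(x)e(-x\xi)\,dx$. For real
$x$, $\|x\|$ is the distance to the nearest integer. The symbol $\E$ denotes an
average, and $\eps>0$ may change from line to line.

A \emph{weight} is a smooth complex function supported in $[1/100,100]$. Implied
constants may depend on $\eps$, on the $V_i$, and polynomially on bounds for
finitely many derivatives of the weights present.

For $X\ge1$ put
\[
\Omega_X(\alpha):=\max_{q\ge1}\Big(\frac qX+\|q\alpha\|\Big)^{-1},\qquad
\Lambda_X(\alpha):=\{(n,X(n\alpha-p)):n,p\in\Z\}.
\]
Then $\sqrt X\ll\Omega_X\le X$ and $\Omega_Y\le\max(1,Y/X)\Omega_X$, and
$\Omega_X$ has Lipschitz constant at most $X^2$. The lattice $\Lambda_X(\alpha)$
has covolume $X$, and its shortest non-zero vector has length
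$\asymp X/\Omega_X(\alpha)$.

For $f:\Z\to\mathbb C$ supported in $[1,100N]$ we define
\begin{equation}\label{eq:U3def}
\Rc(h,\theta):=\sum_nf(n+h)\overline{f(n)}e(n\theta),\qquad
\|f\|_*^8:=\frac1{N^4}\sum_h\int_0^1|\Rc(h,\theta)|^4\,d\theta.
\end{equation}
Thus $\|f\|_*$ is the Gowers $U^3$ norm of $f$, normalised at scale $N$.

\section{Preliminary setup}

\subsection{Standard lemmas}

\begin{lem}\label{lem:lattice}
The lattice $\Lambda_X(\alpha)$ has $O(M(M+\Omega_X(\alpha))/X)$ non-zero vectors
of length at most $M$.
\end{lem}

\begin{proof}
A planar lattice of covolume $X$ and minimum $\lambda$ has
$O(M^2/X+M/\lambda)$ such vectors, as one sees from a reduced basis.
\end{proof}

\begin{lem}\label{lem:typeI}
Let $N,J\gg1$ and $NJ\asymp X$, and let $W_n$ be weights with uniformly bounded
derivatives. Then
\[
\sum_{1\le n\ll N}\Big|\sum_jW_n\Big(\frac jJ\Big)e(nj\alpha)\Big|
\ll X^\eps(N+\Omega_X(\alpha)).
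\]
\end{lem}

\begin{proof}
The inner sum equals $J\sum_p\widehat W_n(J(p-n\alpha))$. The terms with
$X|n\alpha-p|>X^\eps N$ are negligible, and Lemma \ref{lem:lattice} counts the
others.
\end{proof}

We also use Weil's bound $|S(a,b;c)|\le d(c)(a,b,c)^{1/2}c^{1/2}$ for Kloosterman
sums \cite[Corollary 11.12]{IK}. By completion it gives, for any interval $I$,
\begin{equation}\label{eq:weil}
\sum_{\substack{r\in I\\ (r,c)=1}}e\Big(\frac{b\bar r}c\Big)
\ll c^{1/2+\eps}(b,c)^{1/2}+\frac{|I|}c(b,c).
\end{equation}

\subsection{Dissection}
Let $Q:=X^{4/11}$. Let $\mathfrak M\subset\mathbb R/\Z$ be the union of the arcs
$|\alpha-a/q|\le Q/(qX)$ with $q\le Q$ and $(a,q)=1$, which are disjoint for large
$X$. On the complement $\mathfrak m$ we have $\Omega_X\le X/Q$. For a Schwartz
function $V$ write
\[
S_V(\alpha):=\sum_{n\ge1}d_3(n)V\Big(\frac nX\Big)e(n\alpha),\qquad
I_{q,V}(\beta):=\int_0^\infty P_q(\log y)V\Big(\frac yX\Big)e(\beta y)\,dy.
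\]

\subsubsection{Major arcs}
A crude form of the Voronoi formula for $d_3$ (compare Ivi\'c \cite{Iv}) is enough
here.

\begin{prop}\label{prop:major}
The polynomial $P_q$ is independent of $a$ and has coefficients
$O(q^{-1+\eps})$. If $(a,q)=1$ and $T=1+X|\beta|$, then
\[
S_V(a/q+\beta)=I_{q,V}(\beta)+O(q^{3/2+\eps}T^{2+\eps}),\qquad
I_{q,V}(\beta)\ll(qTX)^\eps\frac X{qT}.
\]
\end{prop}

\subsubsection{Minor arcs}
The main estimate holds for arbitrary bounded coefficients.

\begin{prop}\label{prop:balanced}
Let $J\ge1$, $X=NJ$ and $2\le C\le(N/J)^{1/2}$. Let $W$ be a weight, let $f$ be
supported in $[1,100N]$ with $|f|\le1$, and put
\begin{equation}\label{eq:F}
F(\alpha):=\sum_n\sum_jf(n)W\Big(\frac jJ\Big)e(nj\alpha).
\end{equation}
Then, for every $Z>0$,
\[
\int_{\Omega_X(\alpha)\le Z}|F(\alpha)|^4\,d\alpha
\ll X^{1+\eps}\Big(\frac{N^2}C+C^2N^2\|f\|_*^2+Z^2\Big).
\]
\end{prop}

We apply it to a difference of two divisor sums.

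\begin{prop}\label{prop:gowers}
Let $W_1,W_2$ be weights, $A_0:=N^{5/12}$ and $A_0\le A\le N^{1/2}$. Put
\[
\psi(a):=W_2\Big(\frac aA\Big)-W_2\Big(\frac a{A_0}\Big),\qquad
f(n):=W_1\Big(\frac nN\Big)\sum_{a\mid n}\psi(a).
\]
Then $\|f\|_*\ll N^{-1/48+\eps}$.
\end{prop}

These three propositions are proved in Sections \ref{sec:major},
\ref{sec:balanced} and \ref{sec:gowers} respectively.

\section{Proof of Theorem \ref{thm:main}}

We first show that, for any weight $W_0$ and any $X\ge1$ and $Z>0$,
\begin{equation}\label{eq:core}
\int_{\Omega_X(\alpha)\le Z}
\Big|\sum_nd_3(n)W_0\Big(\frac nX\Big)e(n\alpha)\Big|^4d\alpha
\ll X^\eps\big(X^{\frac73-\frac1{108}}+XZ^2\big).
\end{equation}
We may assume that $X$ is large. Open $d_3$ and split its three variables smoothly
into dyadic ranges $a\asymp A$, $b\asymp B$, $j\asymp J$, where $ABJ\asymp X$. By
symmetry let $A\le B\le J$, and put $N=AB\ll X^{2/3}$. Insert a redundant weight in
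$n=ab$, and apply Mellin inversion to $W_0$ and to the weight on $b$. The Mellin
transforms decay rapidly, so it suffices to bound sums of the form
\begin{equation}\label{eq:box}
\sum_nW_1\Big(\frac nN\Big)\sum_{a\mid n}W_2\Big(\frac aA\Big)
\sum_jW\Big(\frac jJ\Big)e(nj\alpha),
\end{equation}
with weights supported in $[1/8,8]$.

Any such sum has $L^2$ norm $O(X^{1/2+\eps})$. It is therefore acceptable in
\eqref{eq:core} if it is $O(X^\eps(X^{13/20}+\Omega_X))$ pointwise, because
$\frac{23}{10}<\frac73-\frac1{108}$. By Lemma \ref{lem:typeI}, this disposes of the
case $N\le X^{13/20}$.

Suppose that $N>X^{13/20}$. Then $A\ge N/J\gg N^{6/13}$, so $A_0\le A\le N^{1/2}$.
Consider \eqref{eq:box} with $A_0$ in place of $A$. Here
$aj\ll A_0J\ll X^{13/20}$, so this sum is acceptable by Lemma \ref{lem:typeI},
with $b=n/a$ as the smooth variable. The difference of the two sums is
\eqref{eq:F}, with $f$ as in Proposition \ref{prop:gowers}. Divide $f$ by
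$O(N^\eps)$ and apply Proposition \ref{prop:balanced} with $C=N^{1/72}$. The result
is $O(X^{1+\eps}(N^{2-1/72}+Z^2))$, and \eqref{eq:core} follows from
$N\ll X^{2/3}$.

Now split $S_V$ smoothly into dyadic ranges $n\asymp X'$. Each piece is
$(1+X'/X)^{-10}$ times a sum as in \eqref{eq:core}, and
$\Omega_{X'}\le(1+X'/X)X/Q$ on $\mathfrak m$. Since $X^3/Q^2=X^{25/11}$,
Minkowski's inequality gives
\begin{equation}\label{eq:minor}
\int_{\mathfrak m}|S_V(\alpha)|^4\,d\alpha\ll X^{\frac73-\frac1{108}+\eps}.
\end{equation}

We use this in the identity
\[
\mathcal D_s(m)=\int_0^1\prod_{i=1}^sS_{V_i}(\sigma_i\alpha)\,e(-m\alpha)\,d\alpha.
\]
For $s=2$, the contribution of $\mathfrak m$ is acceptable by Bessel's inequality
and \eqref{eq:minor}. For $s=3$, H\"older's inequality with exponents $2,4,4$
bounds it by $X^{\frac12+\frac76-\frac1{216}+\eps}$.

On $\mathfrak M$ we replace each $S_{V_i}$ by $I_{q,V_i}$. Put $\mathcal I=X/(qT)$
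and $\mathcal E=q^{3/2}T^2$, and note that $T\le2Q/q$. For $s=2$, the sum over $m$
of the squares of the resulting errors is
\[
\ll X^\eps\int_{\mathfrak M}(\mathcal I^2\mathcal E^2+\mathcal E^4)
\ll X^\eps(XQ^3+Q^9/X)\ll X^{25/11+\eps}.
\]
For $s=3$ the error is
\[
\ll X^\eps\int_{\mathfrak M}(\mathcal I^2\mathcal E+\mathcal E^3)
\ll X^\eps(XQ^{3/2}+Q^7/X)\ll X^{17/11+\eps}.
\]
What remains is
\[
\sum_{q\le Q}c_q(m)\int_{|\beta|\le Q/(qX)}\prod_{i=1}^sI_{q,V_i}(\sigma_i\beta)\,
e(-m\beta)\,d\beta.
\]
Extending this to all $q$ and all $\beta$ gives $\mathcal M_s(m)$, by Fourier
inversion. The cost is
\[
\ll X^{s-1+\eps}\sum_q\frac{|c_q(m)|}{q^{s-\eps}}\min\Big(1,\frac qQ\Big)^{s-1}
\ll\frac{X^{s-1+\eps}}Q,
\]
where we use $|c_q(m)|\le(m,q)$ for $s=2$ and $0<|m|\le X$, and $|c_q(m)|\le q$ for
$s=3$. This contributes $X^{25/11+\eps}$ to the first estimate of the theorem and
$X^{18/11+\eps}$ to the second. Both are acceptable. \qed

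\section{The major arcs}\label{sec:major}

We prove Proposition \ref{prop:major}. In terms of Hurwitz zeta functions,
\[
D(w,a/q)=q^{-3w}\sum_{1\le x_1,x_2,x_3\le q}e\Big(\frac{ax_1x_2x_3}q\Big)
\prod_{i=1}^3\zeta\Big(w,\frac{x_i}q\Big).
\]
Write each factor as $(w-1)^{-1}$ plus an entire function, which is $O(q/x_i)$ on
the circle $|w-1|=1/\log 3q$. A term contributes to the polar part only if it
takes $(w-1)^{-1}$ from some factor, say the third. The sum over $x_3$ is then
$q\mathbf 1_{q\mid x_1x_2}$, which is independent of $a$. On the circle, the total
of these terms is
\[
\ll q^\eps\sum_{\substack{x_1,x_2\le q\\ q\mid x_1x_2}}\frac1{x_1x_2}
\ll q^{-1+\eps}.
\]
This proves the claims about $P_q$. The bound for $I_{q,V}$ follows on splitting
the integral at $y=X/T$ and integrating by parts in the upper range.

On the line $\Re w=-\eps$, Hurwitz's formula and Stirling's formula give
\[
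D(w,a/q)\ll q^{3\eps}|w|^{3/2+3\eps}
\sum_{k_1k_2k_3\ne0}\frac{|B(\mathbf k)|}{|k_1k_2k_3|^{1+\eps}},
\qquad
B(\mathbf k):=\sum_{\mathbf x\bmod q}
e\Big(\frac{ax_1x_2x_3+\mathbf k\cdot\mathbf x}q\Big).
\]
Sum over $x_3$ and sort $x_1$ according to $g=(x_1,q)$. By Weil's bound,
\[
B(\mathbf k)=q\sum_{g\mid(k_2,k_3,q)}g\,
S\Big(k_1,-\bar a\frac{k_2k_3}{g^2};\frac qg\Big)
\ll q^{3/2+\eps}(k_1,q)^{1/2}(k_2,q)^{1/2}.
\]
Hence $D(w,a/q)\ll(q|w|)^{3/2+O(\eps)}$ on this line. The Phragm\'en--Lindel\"of
principle then gives $D(0,a/q)\ll q^{3/2+\eps}$.

Let $\widetilde\phi$ be the Mellin transform of $\phi(y)=V(y/X)e(\beta y)$. Then
\[
S_V(a/q+\beta)=\frac1{2\pi i}\int_{(2)}\widetilde\phi(w)D(w,a/q)\,dw.
\]
Move the contour to $\Re w=-\eps$. The residue at $1$ is $I_{q,V}(\beta)$, and the
residue at $0$ is $V(0)D(0,a/q)$. For $k\ge1$ we have
$(y\partial_y)^k\phi\ll T^k(y/X)(1+y/X)^{-10}$, so Plancherel's theorem gives
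\[
\int_{(-\eps)}|w|^{2k}|\widetilde\phi(w)|^2\,|dw|\ll T^{2k}.
\]
Apply the Cauchy--Schwarz inequality, with $k=1$ for $|w|\le T$ and $k=3$ for
$|w|>T$. The shifted integral is then $O(q^{3/2+O(\eps)}T^{2+O(\eps)})$, as
required. \qed

\section{Balanced sums}\label{sec:balanced}

In this section we prove Proposition \ref{prop:balanced}. We may assume that $X$
is large. Put
\[
L:=\frac N{CJ}\ge C,\qquad Y:=LX=\frac{N^2}C\le X^2.
\]
The letter $\ell$ runs over the primes in $[L,2L]$. By Chebyshev's estimate,
\begin{equation}\label{eq:ell}
\E_\ell\,\mathbf 1_{\ell\mid k}\ll\frac{\log X}L\qquad(0<|k|\le X^5).
\end{equation}
For a function $H$ on $\mathbb R/\Z$ define
\[
\T H(\alpha):=\E_\ell\,\E_{b\bmod\ell}\,H\Big(\frac{\alpha+b}\ell\Big).
\]

\subsection{The averaging operator}

\begin{lem}\label{lem:average}
If $H$ has Lipschitz constant $O(X^4)$, then
\[
\Big\|\T H-\int_0^1H\Big\|_4\ll X^\eps L^{-1/4}\|H\|_4+1.
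\]
\end{lem}

\begin{proof}
Let $K$ be the Fej\'er kernel of order $\lfloor X^5\rfloor$, so that
$K*H=H+O(1)$. The linear operator $H\mapsto\T(K*H)-\int H$ has norm at most $2$ on
$L^\infty$. If $K*H$ has Fourier coefficients $h_k$, then $\T(K*H)$ has Fourier
coefficients $\E_\ell h_{\ell k}$. By \eqref{eq:ell},
\[
\sum_{k\ne0}|\E_\ell h_{\ell k}|^2
\le\sum_{k\ne0}|h_k|^2\,\E_\ell\mathbf 1_{\ell\mid k}
\ll\frac{\log X}L\|H\|_2^2.
\]
The lemma follows from the Riesz--Thorin theorem.
\end{proof}

\begin{lem}\label{lem:omega}
We have $\T\Omega_Y(\alpha)\ll X^\eps(\sqrt Y+\Omega_X(\alpha))$.
\end{lem}

\begin{proof}
Let $1\le M\ll\sqrt Y$ and $y=(\alpha+b)/\ell$. If $\Omega_Y(y)\ge Y/M$, then
$q+Y|qy-p|\le M$ for some integers $q\ge1$ and $p$. Put $p'=p\ell-qb$. Then
$(q,X(q\alpha-p'))$ is a vector of $\Lambda_X(\alpha)$ of length at most $3M$, and
$qb\equiv-p'\pmod\ell$.

For a given vector, this congruence determines $b$ unless $\ell\mid q$. By
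\eqref{eq:ell} it therefore holds with probability $O(L^{-1}\log X)$. Lemma
\ref{lem:lattice} now shows that $\Omega_Y(y)\ge Y/M$ with probability
\[
\ll\frac{M(M+\Omega_X(\alpha))\log X}{Y}.
\]
Multiply by $Y/M$ and sum over dyadic $M$.
\end{proof}

\subsection{Lengthening the smooth variable}
Let
\[
G_\ell(y):=\sum_n\sum_jf(n)W\Big(\frac j{\ell J}\Big)e(njy).
\]
Averaging $G_\ell((\alpha+b)/\ell)$ over $b$ retains the terms with $\ell\mid nj$,
and gives them the phase $e(nj\alpha/\ell)$. We use
$\mathbf 1_{\ell\mid nj}=\mathbf 1_{\ell\mid j}+\mathbf 1_{\ell\mid n}
-\mathbf 1_{\ell\mid n}\mathbf 1_{\ell\mid j}$.

The first term gives $F(\alpha)$. The second gives $O(X^\eps(N/L+\Omega_X))$, by
Lemma \ref{lem:typeI} with lengths $N/\ell$ and $\ell J$. The third is the part of
$F(\alpha)$ with $\ell\mid n$, whose average over $\ell$ is
$O(X^\eps(N+\Omega_X)/L)$ by \eqref{eq:ell} and the same lemma. Thus
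\begin{equation}\label{eq:lengthen}
F(\alpha)=\E_\ell\,\E_{b\bmod\ell}\,G_\ell\Big(\frac{\alpha+b}\ell\Big)
+O\Big(X^\eps\Big(\frac NL+\Omega_X(\alpha)\Big)\Big).
\end{equation}

For a sufficiently large constant $c$, put
\[
H(y):=\max_\ell\,\max\big(0,\,|G_\ell(y)|-c\,\Omega_Y(y)\big).
\]
This function has Lipschitz constant $O(Y^2)=O(X^4)$.

\begin{lem}\label{lem:H}
We have $\|H\|_4^4\ll X^\eps Y^2(1+C^3\|f\|_*^2)$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:balanced} assuming Lemma \ref{lem:H}]
Since $N/L\le\sqrt Y$, formula \eqref{eq:lengthen} and Lemma \ref{lem:omega} give
\[
|F(\alpha)|\le\Big|\T H(\alpha)-\int_0^1H\Big|+Z_1
\qquad\text{when }\Omega_X(\alpha)\le Z,
\]
where $Z_1\ll\|H\|_4+X^\eps(\sqrt Y+Z)$. Hence
$|F|^4\ll|\T H-\int H|^4+Z_1^2|F|^2$ on this set. Integrate, using Lemmas
\ref{lem:average} and \ref{lem:H} and the bound $\|F\|_2^2\ll X^{1+\eps}$. This
gives
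\[
\int_{\Omega_X\le Z}|F|^4
\ll X^\eps\Big(\frac{Y^2}L+XY\Big)(1+C^3\|f\|_*^2)+X^{1+\eps}Z^2.
\]
Finally $Y^2/L=XY=XN^2/C$.
\end{proof}

\subsection{Reduction to linear forms}
We begin the proof of Lemma \ref{lem:H}. Poisson summation in $j$ gives
\[
G_\ell(y)=\ell J\sum_{(n,z)\in\Lambda_Y(y)}f(n)\,
\widehat W\Big(-\frac{\ell z}{LN}\Big),\qquad \ell J\le\frac{2N}C.
\]
Let $e_1,e_2$ be a reduced basis of $\Lambda_Y(y)$. Thus
$|e_1|\asymp Y/\Omega_Y(y)$, $|e_1||e_2|\asymp Y$, and
$|u_1e_1+u_2e_2|\gg|u_1||e_1|+|u_2||e_2|$. Let $v=(v_1,v_2)$ consist of the first
coordinates of $e_1$ and $e_2$, so that $u_1e_1+u_2e_2$ has $n=v\cdot u$.

We treat separately the $O(\log X)$ sets of $y$ on which $E\le|e_1|<2E$, where
$1\ll E\ll\sqrt Y$. Put
\[
U_1:=X^\eps N/E,\qquad U_2:=X^\eps NE/Y,
\]
so that $U_2\ll U_1$ and $U_1U_2=X^{2\eps}C$. The terms with $|u_1|>U_1$ or
$|u_2|>U_2$ are negligible. Since $f(0)=0$, the terms with $u_2=0$ contribute
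\[
\ll\frac NC\sum_{u_1\ne0}\Big(1+\frac{|u_1e_1|}N\Big)^{-2}
\ll\frac Y{|e_1|}\ll\Omega_Y(y).
\]
Both are absorbed by the term $c\,\Omega_Y$ in the definition of $H$. In particular
we may assume that $U_2\ge1$.

In the remaining terms, the argument of $\widehat W$ is a linear form in $u$ whose
$i$th coefficient is $O(X^\eps/U_i)$. Partial summation in both variables
therefore gives
\[
H(y)\ll X^\eps\frac NC\int\Big|\sum_{u\in\mathcal U(t)}f(v\cdot u)\Big|\,d\pi(t),
\qquad
\mathcal U(t):=\{u\in\Z^2:-U_i\le u_i\le t_i,\ u_2\ne0\}.
\]
Here $\pi$ is a probability measure on $[-U_1,U_1]\times[-U_2,U_2]$ that does not
depend on $y$ or $\ell$.

The vector $v$ lies in a box $\mathcal V$ given by $|v_1|\ll E$ and $|v_2|\ll Y/E$,
which has $O(Y)$ integer points. Each $v$ arises from a set of $y$ of measure
$O(1/Y)$. Indeed, write $e_i=(v_i,Y(v_iy-p_i))$. Then $v_1p_2-v_2p_1=\pm1$, which
leaves at most two choices of $(p_1,p_2)$ up to translation of $y$ by integers.
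Also $Y\le|v_1||e_2|+|v_2||e_1|$, so $|v_i|\gg|e_i|$ for some $i$, and for this $i$
we have $|y-p_i/v_i|\ll1/Y$.

By H\"older's inequality, it follows that
\begin{equation}\label{eq:Hreduced}
\|H\|_4^4\ll X^\eps\frac{(N/C)^4}Y\max_{E,\,t}\ \sum_{v\in\mathcal V}
\Big|\sum_{u\in\mathcal U(t)}f(v\cdot u)\Big|^4.
\end{equation}

\subsection{Correlations along four linear forms}
Expanding the fourth power in \eqref{eq:Hreduced} leads to the sums
\[
\Sigma:=\sum_{v\in\mathcal V}\prod_{i=1}^4f_i(v\cdot u^{(i)}),\qquad
f_i\in\{f,\bar f\},\quad u^{(i)}\in\mathcal U(t).
\]

\begin{lem}\label{lem:forms}
If the $u^{(i)}$ span at least three different lines through the origin, then
$\Sigma\ll X^\eps N^2\|f\|_*^2$. If three of them are parallel and the fourth is
not, then $\Sigma\ll X^\eps N^2\|f\|_*$.
\end{lem}

\begin{proof}
Choose a prime $p\asymp X^{3\eps}N$. All the integers $v_i$, $u_i$, $v\cdot u$ and
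$\det(u,u')$ that occur are then less than $p/2$ in absolute value. We may
therefore regard $f$ as a function on $\mathbb F_p$, and non-parallel vectors stay
independent modulo $p$. With normalised Fourier coefficients on $\mathbb F_p$ and
$\Delta_kg(x)=g(x+k)\overline{g(x)}$, the Gowers norms are
\[
\|g\|_{U^2}^4=\sum_\xi|\widehat g(\xi)|^4,\qquad
\|g\|_{U^3}^8=\E_k\|\Delta_kg\|_{U^2}^4.
\]
They are unchanged by conjugation and by multiplication by additive characters, and
\[
\max_\xi|\widehat f(\xi)|\le\|f\|_{U^2}\le\|f\|_{U^3}\le\|f\|_*.
\]

The Fourier coefficients of $\mathbf 1_{\mathcal V}$ on $\mathbb F_p^2$ have
absolute sum $O(\log^2p)$. Hence $\Sigma\ll p^2\log^2p\,\max|\Sigma'|$, where
\[
\Sigma'=\E_{v\in\mathbb F_p^2}\prod_{i=1}^4g_i(v\cdot u^{(i)})
\]
and each $g_i$ is $f_i$ times an additive character. Here we have absorbed a
character of $v$ into two independent forms.

In the second case of the lemma, $\Sigma'$ is a product of two averages. One of
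them is a Fourier coefficient of $f$ or $\bar f$, and the claim follows.

For the first case, let $u,u',u''$ be pairwise independent and let $|g''|\le1$. For
some non-zero $c,c',c''\in\mathbb F_p$ we have
\begin{equation}\label{eq:three}
\big|\E_v\,g(v\cdot u)g'(v\cdot u')g''(v\cdot u'')\big|
=\Big|\sum_\xi\widehat g(c\xi)\widehat{g'}(c'\xi)\widehat{g''}(c''\xi)\Big|
\le\|g\|_{U^2}\|g'\|_{U^2}.
\end{equation}
If there are exactly three lines, we merge the two parallel factors into $g''$ and
obtain $|\Sigma'|\le\|f\|_{U^2}^2$. If there are four, we remove $g_4$ by the
Cauchy--Schwarz inequality in the value of $v\cdot u^{(4)}$. With
$a_i=\det(u^{(4)},u^{(i)})\ne0$, this and \eqref{eq:three} give
\[
|\Sigma'|^2\le\E_k\Big|\E_v\prod_{i=1}^3\Delta_{a_ik}g_i(v\cdot u^{(i)})\Big|
\le\E_k\|\Delta_{a_1k}f\|_{U^2}\|\Delta_{a_2k}f\|_{U^2}\le\|f\|_{U^3}^4.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:H}]
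A line through the origin contains at most $2U_2\ll X^\eps\sqrt C$ points of
$\mathcal U(t)$. If it contains at least $k$ of them, then its primitive vector has
$|u_1|\le2U_1/k$ and $1\le|u_2|\le2U_2/k$. There are $O(U_1U_2/k^2)$ such lines.
Hence, for $j=2,3,4$, there are $O(X^\eps C^{j/2})$ parallel $j$-tuples in
$\mathcal U(t)$.

The quadruples not covered by Lemma \ref{lem:forms} consist of two parallel pairs.
There are $O(X^\eps C^2)$ of these, and for them $\Sigma\ll Y=N^2/C$. The two cases
of the lemma account for $O(X^\eps C^4)$ and $O(X^\eps C^{5/2})$ quadruples
respectively. So the sum over $v$ in \eqref{eq:Hreduced} is
\[
\ll X^\eps N^2\big(C+C^{5/2}\|f\|_*+C^4\|f\|_*^2\big)
\ll X^\eps N^2C\big(1+C^3\|f\|_*^2\big).
\]
Since $(N/C)^4N^2C/Y=Y^2$, the lemma follows.
\end{proof}

\section{The Gowers norm of the divisor sum}\label{sec:gowers}

It remains to prove Proposition \ref{prop:gowers}. We may assume that $N$ is
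large. In this section
\[
T:=N^{1/6},\qquad \varphi(x):=\sum_nf(n)e(nx),\qquad
\omega(d):=\sum_{a\equiv0\ (\mathrm{mod}\ d)}\frac{\psi(a)}a.
\]
Thus $A_0^2=N/T$. We have $\omega(d)=0$ unless $d\ll\sqrt N$, and
\begin{equation}\label{eq:omega}
\omega(d)\ll\min(1/d,\,1/A_0).
\end{equation}
The first bound is trivial. For the second, each of the two terms of $\psi$
contributes $d^{-1}\int W_2(y)\,dy/y+O(1/A_0)$, and the main terms cancel.

\subsection{Small frequencies}

\begin{lem}\label{lem:meansq}
We have
$\displaystyle\frac NT\int_{|\theta|\le T/N}\sum_h|\Rc(h,\theta)|^2\,d\theta
\ll N^{2+\eps}$.
\end{lem}

\begin{proof}
The numbers $\Rc(h,\theta)$ are the Fourier coefficients of
$\varphi(x)\overline{\varphi(x-\theta)}$, and $\|\varphi\|_2^2\ll N^{1+\eps}$. By
Parseval's identity it suffices to show that $\int_I|\varphi|^2\ll T\log N$ for
every interval $I$ of length $2T/N$.

Write $n=ab$ and apply Poisson summation in $b$. This gives
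\[
\varphi(x)=N\sum_{p/d}\omega(d)\,\widehat W_1\big(N(p/d-x)\big),
\]
summed over all reduced fractions. Those with $\omega(d)\ne0$ are spaced
$\gg1/N$ apart, so
\[
|\varphi(x)|^2\ll N^2\sum_{p/d}\frac{|\omega(d)|^2}{(1+N|x-p/d|)^2}.
\]
An interval of length $T/N$ contains $O(1+D^2T/N)$ fractions with $d\le D$. By
\eqref{eq:omega}, the sum of $|\omega(d)|^2$ over the fractions in such an interval
is $\ll A_0^{-2}+(T/N)\log N\ll(T/N)\log N$. Integrating over $I$ gives the claim.
\end{proof}

\begin{lem}\label{lem:shifted}
If $h\ne0$ and $|\theta|\le T/N$, then $\Rc(h,\theta)\ll TN^{3/4+\eps}$.
\end{lem}

\begin{proof}
We may assume that $h\ll N$. Let $W_h(y)=\overline{W_1(y)}W_1(y+h/N)$. Open both
divisor sums, with $a\mid n$ and $a'\mid n+h$. Then $g=(a,a')$ divides $h$, and we
write $a=gr$, $a'=gr'$ and $h=gh'$. Poisson summation in $n$ modulo $grr'$ gives
\[
\Rc(h,\theta)=\sum_{g\mid h}\ \sum_{(r,r')=1}
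\overline{\psi(gr)}\psi(gr')\frac N{grr'}\sum_k
e\Big(-\frac{kh'\bar r}{r'}\Big)
\widehat W_h\Big(N\Big(\frac k{grr'}-\theta\Big)\Big).
\]
Since $g\mathbf 1_{g\mid h}=\sum_{d\mid g}c_d(h)$, the terms with $k=0$ contribute
\[
N\widehat W_h(-N\theta)\sum_dc_d(h)|\omega(d)|^2\ll N^{1+\eps}/A_0,
\]
by \eqref{eq:omega}. This is acceptable.

For $k\ne0$, expand both copies of $\psi$, so that $gr\asymp A_1$ and
$gr'\asymp A_2$ with $A_1,A_2\in\{A,A_0\}$. Put $\rho=gN/(A_1A_2)$. The terms with
$|k|>N^\eps T/\rho$ are negligible.

Fix $g$, $k$ and $r'$. The argument of $\widehat W_h$ is monotone in $r$, and
$\widehat W_h$ has bounded variation on $\mathbb R$. Hence the factor multiplying
the exponential has total variation $O(\rho)$ in $r$. By partial summation and
\eqref{eq:weil}, the sum over $r$ and $r'$ is
\[
\ll\rho\sum_{r'\ll A_2}
\Big(r'^{\,1/2+\eps}(kh',r')^{1/2}+\frac{A_1}{r'}(kh',r')\Big)
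\ll\rho N^\eps(A_2^{3/2}+A_1)\ll\rho N^{3/4+\eps}.
\]
Summing over $0<|k|\le N^\eps T/\rho$ and over $g\mid h$ completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gowers}}
Let $\Phi(\theta):=\sum_h|\Rc(h,\theta)|^4$, and put
\[
B_{y,z}(x):=\varphi(x)\overline{\varphi(x+y)}\,\overline{\varphi(x+z)}\,
\varphi(x+y+z).
\]
Expressing the sum of the fourth powers of the Fourier coefficients of
$\varphi(x)\overline{\varphi(x-\theta)}$ as an integral, we find that
\[
\Phi(\theta)=\int_0^1\!\int_0^1\!\int_0^1
B_{y,z}(x)\overline{B_{y,z}(x-\theta)}\,dx\,dy\,dz.
\]
Thus $\Phi$ is an average of autocorrelations, and its Fourier coefficients are
non-negative. The same is true of the function $\frac NT\max(0,1-N\|\theta\|/T)$,
which has integral $1$. By Parseval's identity,
\[
\int_0^1\Phi(\theta)\,d\theta\le\frac NT\int_{|\theta|\le T/N}\Phi(\theta)\,d\theta.
\]

On the right, the term $h=0$ contributes at most
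$\frac NT\int_0^1|\Rc(0,\theta)|^4\,d\theta\ll N^{4+\eps}/T$. By Lemmas
\ref{lem:meansq} and \ref{lem:shifted}, the other terms contribute
$O(T^2N^{7/2+\eps})$. Recalling \eqref{eq:U3def} and $T=N^{1/6}$, we conclude that
\[
\|f\|_*^8\ll N^\eps\big(T^{-1}+T^2N^{-1/2}\big)\ll N^{-1/6+\eps}.
\]
This proves the proposition. \qed

\end{document}
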